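\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Lattices of end extensions]{The lattices of end extensions of a model of Peano Arithmetic determine its theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{{\sf PA}}
\def\ta{{\sf TA}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\res{{\upharpoonright}}
\def\start{{\rm in}}
\def\out{{\rm out}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Cod}{Cod}
\newcommand{\stm}[2]{\bigskip{\sc #1}: {\em #2}\bigskip}

\begin{document}

\begin{abstract}
The theorems of Mills and Wilkie on interstructure lattices of elementary end extensions apply to all countable models of Peano Arithmetic alike. We prove that, nevertheless, the class of lattices $\Lt(\NN/\MM)$, where $\NN$ ranges over the elementary end extensions of a countable $\MM$, determines the complete theory of $\MM$. For nonstandard models of True Arithmetic it also detects recursive saturation. The proof translates each $\Sigma^1_1$ sentence into a finite system of ranked lattice inequalities. It follows that the set of such systems having no solution in any model of True Arithmetic is $\Pi^1_1$-complete. Thus the Blass and Gaifman Conditions cannot be extended to a complete list of such conditions that is even hyperarithmetical.
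\end{abstract}

\maketitle

The letters $\MM,\NN,\KK$ stand for models of Peano Arithmetic (\pa) in its usual language $\LL$, and $M,N,K$ for their universes. The theory of the standard model $\mathbb N$ is \ta. Elementary extensions need not be proper, and $\MM\prec_{\sf end}\NN$ means that $\NN$ is an elementary end extension of $\MM$. In that case $\Cod(\NN/\MM)$ is the family of sets $X\cap M$ with $X$ definable in $\NN$, parameters allowed. A set $U\subseteq M$ is {\bf inductive} if $(\MM,U)$ satisfies induction for all $\LL(U)$-formulas.

If $\MM\prec\NN$, then the models between them form the {\em interstructure lattice} $\Lt(\NN/\MM)$. Its compact elements are the models $\MM(x)$ generated over $\MM$ by one element. They form a join-semilattice $\Lt_0(\NN/\MM)$. When $\MM$ is prime, we drop it from the notation. The {\em rank} $\rho(\KK)$ of $\KK\in\Lt(\NN/\MM)$ is the least initial segment of $\NN$ that includes $\KK$. It belongs to $\Lt(\NN/\MM)$ by Gaifman's Splitting Theorem.

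The Lattice Problem asks which lattices occur as $\Lt(\NN/\MM)$; see \cite[Chap.~4]{ks} and \cite{ak}. Three of the principal positive results are due, respectively, to Mills \cite{mills}, Wilkie \cite{wilkie} and Abdul-Quader \cite{aq}.

\stm{Theorem 1}{Let $\MM$ be countable.

$(1)$ Each distributive algebraic lattice with countably many compact elements is isomorphic to $\Lt(\NN/\MM)$ for some $\NN\succ_{\sf end}\MM$.

$(2)$ So is the pentagon ${\bf N}_5$.

$(3)$ If $\MM$ is nonstandard, then each finite lattice is isomorphic to $\Lt(\NN/\MM)$ for some cofinal elementary extension $\NN$.}

For end extensions there are obstacles. The classical ones are the Blass and Gaifman Conditions on the rank function \cite[Props.~4.2.7 and 4.2.12]{ks}, which exclude the diamond and the hexagon. Schmerl \cite{pent} found a subtler one. Using the undefinability of truth, he proved that an extension whose lattice is ${\bf N}_5$ is either an end extension or a cofinal one. Abdul-Quader \cite[Theorem~8]{aq} deduced that a finite lattice can have an end ranking satisfying both classical conditions and still not be the lattice of any end extension.

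Two questions arise. Can all the obstacles be listed? And is the class of lattices of end extensions the same for all countable $\MM$, as Theorem~1 suggests? For finite lattices, these are asked in \cite[Chap.~12, Question~4]{ks}, \cite[Problem~8]{kossak} and \cite[Questions~3 and~4]{aq}. We show that when infinite lattices are admitted, both answers are negative in a strong sense.

A {\bf system} is a finite set of conditions $\sigma\le\tau$ and $\sigma\not\le\tau$, where $\sigma,\tau$ are terms built from variables and $0$ using $\vee$, $\wedge$ and $\rho$. It is {\bf solvable} in $\NN/\MM$ if it holds in $(\Lt(\NN/\MM),\rho)$ under some assignment of compact elements to its variables. The Blass and Gaifman Conditions each say that a certain system is never solvable. Our first main result is that systems can express arbitrary $\Sigma^1_1$ sentences. It holds for models of any cardinality.

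\stm{Theorem 2}{From an $\LL(U)$-sentence $\varphi$ one can compute a system $\Lambda_\varphi$ such that the following hold for every $\MM$.

$(1)$ If $\MM\prec_{\sf end}\NN$ and $\Lambda_\varphi$ is solvable in $\NN/\MM$, then $(\MM,U)\models\varphi$ for some $U\in\Cod(\NN/\MM)$.

$(2)$ If $(\MM,U)\models\varphi$ for some inductive $U$, then $\Lambda_\varphi$ is solvable in $\NN/\MM$ for some $\NN\succ_{\sf end}\MM$ that is finitely generated over $\MM$.}

In particular, if $U$ does not occur in $\varphi$, then $\Lambda_\varphi$ is solvable in some elementary end extension of $\MM$ exactly when $\MM\models\varphi$. Our second main result removes the rank function.

\stm{Theorem 3}{From an $\LL(U)$-sentence $\varphi$ one can compute a first-order sentence $\lambda_\varphi$ about partial orders such that the following hold for every $\MM$.

$(1)$ If $\MM\prec_{\sf end}\NN$ and $\Lt_0(\NN/\MM)\models\lambda_\varphi$, then $(\MM,U)\models\varphi$ for some $U\in\Cod(\NN/\MM)$.

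$(2)$ If $\MM$ is countable and $(\MM,U)\models\varphi$ for some inductive $U$, then $\Lt_0(\NN/\MM)\models\lambda_\varphi$ for some countable $\NN\succ_{\sf end}\MM$.}

The first consequence is the statement in the title.

\stm{Corollary 4}{If $\MM$ is countable and $\MM'\not\equiv\MM$, then there is a countable $\NN\succ_{\sf end}\MM$ such that $\Lt(\NN/\MM)\not\cong\Lt(\NN'/\MM')$ for every $\NN'\succ_{\sf end}\MM'$.}

The second is that the obstacles cannot be listed, even for the standard model.

\stm{Corollary 5}{The following sets are $\Pi^1_1$-complete: the set of systems that are not solvable in $\NN/\mathbb N$ for any $\NN\models\ta$, and the set of first-order sentences true in $\Lt_0(\NN)$ for all $\NN\models\ta$.}

The third is that the lattices carry more information than the theory.

\stm{Corollary 6}{$(1)$ There is a sentence $\lambda$ such that a countable nonstandard $\MM\models\ta$ is recursively saturated iff $\Lt_0(\NN/\MM)\models\lambda$ for some $\NN\succ_{\sf end}\MM$.

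$(2)$ Each countable recursively saturated $\MM\models\ta$ has an elementary end extension $\NN$ such that $\Lt(\NN/\MM)$ is not isomorphic to the substructure lattice of any model of \ta.}

Question~4 of \cite{aq} asks whether three properties of a finite lattice are equivalent: being the lattice of an elementary end extension of some model, of $\mathbb N$, and of every countable model. By Corollary~4, no two of them are equivalent for algebraic lattices with countably many compact elements. Our systems are finite, but our construction does not make the whole lattice $\Lt(\NN/\MM)$ finite, so we do not settle that question as it was posed.

An earlier result that recovers arithmetical information from a lattice is due to Kossak and Schmerl \cite{ks95}: the substructure lattice of a countable arithmetically saturated model determines its standard system. Here the extension is arbitrary and the base model is just the bottom point of the lattice, so another method is needed. We make a system simulate a machine. As in Schmerl's theory of representations \cite[Chap.~4]{ks}, an inequality $x\le y\vee z$ is read as saying that one definable function is determined by two others. Conditions on ranks force definable sets to include products, as with the rectangular representations in \cite{pent}. Encoding computations in dependencies is an idea familiar from database theory; see, for example, \cite{cv}.

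Section~1 collects the facts about models that we need. Section~2 is finite combinatorics and describes the machine. Theorems~2 and~3 are proved in Sections~3 and~4, and the corollaries in Section~5.

\section{Ranks, Homogeneous Sequences and Good Sequences}

Finite sets, tuples and sequences in the sense of a model are identified with their codes. The entries of a tuple or sequence are at most its code. We write $\rho(x)$ for $\rho(\MM(x))$. A set is $\MM(x)$-{\em definable} if it is definable with parameters from $\MM(x)$.

\subsection{Ranks} Ranks are linearly ordered, and the rank of $\MM(x,y)$ is the larger of $\rho(x)$ and $\rho(y)$. We use two classical results. The first is the Blass Condition (\cite{blass}; see \cite[\S2.2]{ak}).

\stm{Lemma 1.1}{If $\MM\prec\NN$, $x,y\in N$ and $\rho(x)=\rho(y)$, then $\MM(x)\cap\MM(y)$ has rank $\rho(x)$.}

The second is obtained by iterating a minimal type (Gaifman \cite{gaifman}; see \cite[Chap.~3]{ks}).

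\stm{Lemma 1.2}{Let $\MM^*=(\MM,U)$ with $U$ inductive, and let $n<\omega$. Then $\MM^*$ has an elementary extension generated over it by a set $B$ of $n$ elements such that, with $\MM^*(I)$ the submodel generated by $I\subseteq B$:

$(1)$ $\MM^*(I)\cap\MM^*(J)=\MM^*(I\cap J)$;

$(2)$ if $I$ is an initial segment of $B$, possibly empty, then $\MM^*(I)$ is an initial segment of $\MM^*(B)$ lying below $B\setminus I$.}

For lattice terms $x,z,b$ we introduce the abbreviation
$$x\gg_z b\qquad\mbox{for}\qquad (x\vee z)\wedge\rho(b)\le z .$$
For generators, this says that every element of $\MM(x,z)$ lying in $\rho(b)$ is already in $\MM(z)$. Since $\rho(b)$ is closed under exponentiation, we get:

\begin{itemize}
\item[$(*)$] If $x\gg_zb$ and $\beta\in\rho(b)$, then each $\MM(x,z)$-definable subset of $[0,\beta)$ is $\MM(z)$-definable.
\end{itemize}

\subsection{Homogeneous sequences} Such conditions will be satisfied by using the finite Ramsey Theorem. Given $t$ and $\ell$, let $R_0=\ell+1$. Let $R_{j+1}$ be the least number with this property: whenever the subsets of size at most $\ell$ of an $R_{j+1}$-element set are colored with $2^{t^t}$ colors, there is an $R_j$-element subset on which color depends only on size. Put $R(t,\ell)=R_t$.

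Suppose that $\MM\prec\KK$, $z\in K$, $t,\ell\in\MM(z)$ and $t>M$. Let $\psi_j(\xi,\bar w,z)$, $j<\omega$, list the $\LL$-formulas. Let $H_0=[0,R(t,\ell))$. Let $H_{j+1}$ be the least subset of $H_j$ of size $R_{t-j-1}$ such that
$$\psi_j(\xi,\bar w,z)\leftrightarrow\psi_j(\xi',\bar w,z)$$
whenever $\bar w<t$ and $\xi,\xi'$ are increasing sequences from $H_{j+1}$ of the same length $\le\ell$. It exists because $t$ is nonstandard. Each $H_j$ is in $\MM(z)$ and has more than $\ell$ elements.

An element of an elementary extension of $\KK$ is $(t,\ell,z)$-{\bf homogeneous} if it is an increasing sequence of length $\ell$ whose entries lie in every $H_j$. Such elements exist by compactness.

\stm{Lemma 1.3}{Let $\xi$ be $(t,\ell,z)$-homogeneous in $\NN\succ\KK$. Let $\xi'\in N$ be a subsequence of $\xi$ whose length is in $\MM(z)$, and let $\bar w$ be a finite tuple of elements of $N$ below $t$. Then each element of $\MM(\xi',\bar w,z)$ below $t$ is in $\MM(\bar w,z)$.}

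{\it Proof}. Let the element be $e=f(\xi',\bar w,z)$. Since $t>M$, the parameters from $M$ can be included in $\bar w$. Let $\psi_j$ be the formula $f(\xi,\bar w,z)=w'$. As $e<t$, we get $e=f(\xi'',\bar w,z)$, where $\xi''$ has the same length as $\xi'$ and lists the first elements of $H_{j+1}$. This $\xi''$ is in $\MM(z)$. \qed

\subsection{Good sequences} Fix an $\LL(U)$-sentence $\varphi$ until the end of Section~4. The next lemma is the usual Kleene normal form.

\stm{Lemma 1.4}{From $\varphi$ one can compute a primitive recursive property of finite sequences, called being {\bf good}, which is provably inherited by initial segments and satisfies the following for every $\MM$.

$(1)$ If $U$ is inductive and $(\MM,U)\models\varphi$, then some $F:M\to M$ definable in $(\MM,U)$ has $F\res n$ good for all $n\in M$.

$(2)$ If $F:M\to M$ and each $F\res n$, $n\in M$, is a good sequence in $\MM$, then $(\MM,U)\models\varphi$, where $U=\{x:F(\la0,x\ra)=0\}$.}

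{\it Proof}. Skolemize $\varphi$ with new function symbols $f_1,\dots,f_k$. Replace $U(t)$ by $F(\la 0,t\ra)=0$ and $f_i(\bar t)$ by $F(\la i,\bar t\ra)$. The result is $\forall\bar x\,\psi(\bar x)$ with $\psi$ quantifier-free. Call $f$ good if $\psi(\bar x)$ holds, with $f$ for $F$, whenever $\bar x$ and all the arguments of $F$ met in evaluating $\psi(\bar x)$ are less than the length of $f$. For (1), use least witnesses as Skolem functions. For (2), note that each evaluation meets only a standard number of arguments. \qed

\section{Diagrams and Machines}

Everything in this section is defined and proved in \pa. The machine itself is a standard finite object.

\bigskip

{\sc Definition 2.1}: A {\bf row} is a triple $\la c,p,q\ra$ of numbers, called its {\bf color}, {\bf vertex} and {\bf link}. A {\bf diagram} is a finite set $D$ of rows. Given $D$ and numbers $c_0,c_1$, write $p\to p'$ if there is $q$ such that $\la c_0,p,q\ra$ and $\la c_1,p',q\ra$ are in $D$.

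A {\bf walk} starts at a vertex of $D$ and is a sequence of steps, each designated as going along or against an arrow. It is {\bf forward} if all steps go along arrows, {\bf closed} if it ends where it starts, and {\bf balanced} if it has equally many steps of the two kinds.

\begin{itemize}
\item A number $m$ is a {\bf reading} of $j$ if $m$ is odd and some vertex starts both a forward walk of length $j$ and a closed walk of length $m$.
\item An {\bf obstruction} is a sequence $\la m_j:j<l\ra$ such that each $m_j$ is a reading of $j$, and no good $f$ of length $l$ has $f(j)\le m_j$ for all $j<l$.
\item $(D,c_0,c_1)$ is {\bf tame} if for each vertex $p$ there is $n$ such that all forward walks from $p$ have length $<n$ and all closed walks from $p$ of length $<n$ are balanced.
\end{itemize}

\bigskip

We first turn good sequences into diagrams, using a variant of the shift graphs of Erd\H os and Hajnal \cite{eh}. Let $f$ be good of length $b$. A {\bf level} is a triple $L=\la d,n,m\ra$ such that $n\le m<b$ and $f(j)\le m$ for all $j<n$. Let $D(f)$ consist of those rows less than $b$ that have the form
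\begin{equation}\label{row}
\big\la\, c,\ \la L,\ \xi_c,\ \la\eta_c,\eta_{c+1},\dots,\eta_{c+2dm}\ra\ra,\ \la L,\xi,\eta\ra\,\big\ra .
\end{equation}
Here $L=\la d,n,m\ra$ is a level, $c<d$, $\xi$ is an increasing sequence of length $d$ with entries less than $n$, and $\eta$ is an increasing sequence of length $2dm+d$. We call the last component of the vertex its {\em window}.

\stm{Lemma 2.2}{If $f$ is good and $c_0\ne c_1$, then $(D(f),c_0,c_1)$ is tame and has no obstruction.}

{\it Proof}. All vertices of a walk have the same level $\la d,n,m\ra$. Suppose that the walk has at least one step, and put $s=c_1-c_0$. Then $0<|s|<d$. Along an arrow, the second component of the vertex strictly increases if $s>0$ and strictly decreases if $s<0$. So forward walks have length less than $n$.

If $p\to p'$, then the entry in place $i$ of the window of $p$ is in place $i-s$ of the window of $p'$, provided that both places are in $[0,2dm]$. Follow the entry that starts in place $dm$ through a walk of length at most $m$. It stays in the window. It ends in place $dm-es$, where $e$ is the number of steps along arrows minus the number against. Windows have no repetitions, so $e=0$ if the walk is closed. As $n\le m$, this proves tameness.

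A walk of odd length is not balanced. So if a vertex of this level witnesses that $m_j$ is a reading of $j$, then $j<n<b$ and $m_j>m\ge f(j)$. Hence any sequence of readings $\la m_j:j<l\ra$ has $l\le b$ and bounds the good sequence $f\res l$. \qed

\bigskip

{\sc Definition 2.3}: A {\bf machine} has registers $1,\dots,r$, each with a sort: color, vertex or link. Registers $1$ and $2$ have the sort color. For a row $k$, let $k(i)$ be the entry of $k$ having the sort of register $i$.

There are finitely many states $s$, each with a set $J_s$ of {\bf active} registers. Among them are the states $\start$ and $\out$, with $J_{\start}=\{1\}$ and $J_{\out}=\{2\}$. There are finitely many {\bf instructions} $\la s,I,s'\ra$, where $I$ is a set of registers and $J_{s'}\subseteq J_s\cup I$.

A {\bf position} is a pair $\la s,v\ra$, where $v$ is a function on $J_s$. Over a diagram $D$, the instruction $\la s,I,s'\ra$ allows a move from $\la s,v\ra$ to $\la s',v'\ra$ if $v$ and $v'$ agree on $J_s\cap J_{s'}$ and there is $k\in D$ such that
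$$v(i)=k(i)\mbox{ for } i\in I\cap J_s,\qquad v'(i)=k(i)\mbox{ for } i\in I\cap J_{s'}.$$
A position is {\bf reachable from} $c_0$ if some sequence of moves leads to it from state $\start$ with $c_0$ in register~1. The machine {\bf accepts} $(c_0,c_1)$ over $D$ if state $\out$ with $c_1$ in register~2 is reachable from $c_0$.

\stm{Lemma 2.4}{From $\varphi$ one can compute a machine and a primitive recursive function $h$ such that, for all $D,c_0,c_1$:

$(1)$ if there are an obstruction $\mu$ and a forward walk of length $h(\mu)$, then $(c_0,c_1)$ is accepted over $D$;

$(2)$ if $(D,c_0,c_1)$ is tame and $(c_0,c_1)$ is accepted over $D$, then there is an obstruction.}

{\it Proof}. The first move loads an arbitrary color $c_1$ into register 2. Registers 1 and 2 then stay unchanged until the last move, which deactivates all registers except 2.

Think of the vertex registers as pebbles. With $I=\{i\}$, an inactive pebble $i$ can be put on any vertex. With $I=\{i,i'\}$, one pebble can be put on top of another, or two active pebbles can be tested for coincidence. A failed test ends the run without acceptance. To move pebble $i$ along an arrow, use a link register $e$. First activate $e$ and deactivate $i$, with $I=\{1,i,e\}$. Then activate $i$ and deactivate $e$, with $I=\{2,i,e\}$. Interchanging 1 and 2 moves the pebble against an arrow.

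Next we implement counters. Put a pebble on an arbitrary vertex $o$ and leave it there. Each counter is a pebble that starts at $o$. It is incremented by moving it along an arrow and decremented by moving it against one. Its {\em value} is the number of increments minus the number of decrements. One more pebble, the clock, starts at $o$ and is moved along an arrow whenever a counter moves.

To verify that a counter is zero, test that its pebble is at $o$. To verify that it is positive, use an auxiliary counter of value zero. Decrement the first counter and increment the second some positive number of times, and verify that the first is zero. Then increment the first and decrement the second some number of times, and verify that the second is zero.

If $(D,c_0,c_1)$ is tame, these verifications are sound. Indeed, take $n$ for the vertex $o$. The clock ensures that there are fewer than $n$ counter moves, so a counter at $o$ has value zero. It follows that a successful positivity test starts with a positive value and restores it.

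Conversely, consider a computation with nonnegative counters and correct verifications, making at most $l$ counter moves. It can be performed whenever there is a forward walk $p_0\to\cdots\to p_l$. Take $o=p_0$, move the clock along this walk, and keep a counter of value $i$ at $p_i$. By guessing and verifying each branch, the machine can therefore run any counter program, and so compute any given primitive recursive function \cite{minsky}.

The program is as follows. Start with the empty sequence $\mu$, and repeat the next step any number of times. Let $j$ be the length of $\mu$. Choose a vertex $p$ and mark it with a pebble. Move another pebble from $p$ along $j$ arrows. Move a third from $p$ through an arbitrary walk, counting its length $m$. Check that it has returned to $p$ and that $m$ is odd, and append $m$ to $\mu$. After the last repetition, accept if no good sequence of the same length as $\mu$ is bounded entrywise by $\mu$.

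Soundness of the counters gives (2). For (1), let $h(\mu)\ge1$ bound the number of counter moves in a correct run that builds $\mu$ and performs the final check. \qed

\section{Proving Theorem 2}

Fix the machine of Lemma~2.4.

\subsection{The system} The variables of $\Lambda_\varphi$ are
$$c,\ p,\ q,\ d,\ a,\ z,\ z^+,\ x,\quad b_1,\dots,b_{r+1},\quad y_i,\ u_i,\ g_i\ \ (1\le i\le r),$$
and a variable $w_s$ for each state $s$. Let $v_i$ be whichever of $c,p,q$ has the sort of register $i$. Let $k_1=c\vee p\vee q$ and $k_{i+1}=k_i\vee y_i\vee u_i$. The conditions are these, for all meaningful $i$ and $s$.

\begin{itemize}
\item[(S1)] $d\vee a\vee z\le z^+$,\quad $b_i\le z$,\quad $d\not\le0$.
\item[(S2)] $c\le\rho(d)$,\quad $k_1\le\rho(a)$,\quad $k_i\le\rho(b_i)$.
\item[(S3)] $z^+\gg_0c$,\quad $z\gg_0a$.
\item[(S4)] $p\gg_{z^+}d$,\quad $q\gg_{z^+}d$.
\item[(S5)] $y_i\gg_zb_i$,\quad $u_i\gg_zb_i$,\quad $(y_i\vee u_i)\gg_{z\vee v_i}b_i$,\quad $x\gg_zb_{r+1}$.
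\item[(S6)] $g_i\le x\vee y_i\vee z$,\quad $w_s\le x\vee z\vee\bigvee_{i\in J_s}u_i$.
\item[(S7)] $w_{s'}\le w_s\vee k_{r+1}\vee z\vee\bigvee_{i\in I}g_i$, for each instruction $\la s,I,s'\ra$.
\item[(S8)] $w_{\out}\not\le u_2\vee\big((x\vee y_2\vee z^+)\wedge(w_{\start}\vee k_{r+1}\vee z^+\vee\bigvee_i g_i)\big)$.
\end{itemize}

Informally, $\la c,p,q\ra$ is a typical row of a diagram. Condition (S4) forces long forward walks and odd closed walks in this diagram, and (S3) forces the readings to lie in $M$. By (S5), elements resembling $u_i$ can store the possible values of register $i$, relative to the reference point $y_i$. Conditions (S6) and (S7) run the machine, and (S8) says that it does not always accept.

\subsection{From a solution to a coded set} We prove Theorem~2(1). Let $\MM\prec_{\sf end}\NN$, and fix a solution of $\Lambda_\varphi$. Each variable now denotes a generator over $\MM$ of the model assigned to it. Put $k_1=\la c,p,q\ra$ and $k_{i+1}=\la k_i,y_i,u_i\ra$. For any tuple $\kappa$ of one of these shapes, $\kappa(i)$ means $k(i)$, where $k$ is the row with which $\kappa$ begins. We work in $\NN$.

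By (S6), there are total $\MM(z)$-definable functions $G_i$ and $W_s$ such that $g_i=G_i(x,y_i)$ and $w_s=W_s(x,(u_i)_{i\in J_s})$. By (S7), for each instruction $\la s,I,s'\ra$ there is an $\MM(z)$-definable function $f$ such that
\begin{equation}\label{rule}
W_{s'}(x,(u_i)_{i\in J_{s'}})=f\big(W_s(x,(u_i)_{i\in J_s}),\,(G_i(x,y_i))_{i\in I},\,k_{r+1}\big).
\end{equation}
Let $X$ be the set of pairs $\la\kappa,x'\ra$ that satisfy all the equations (\ref{rule}) in place of $\la k_{r+1},x\ra$, the $y_i$ and $u_i$ being replaced by the corresponding entries of $\kappa$. This set is $\MM(z)$-definable. We first find a product inside it.

\stm{Lemma 3.1}{There are $\MM(z)$-definable sets $D,E_1,\dots,E_r,Z$, with $D$ a diagram and each $E_i$ bounded, such that:

$(a)$ $k_1\in D$, $\la v_i,y_i,u_i\ra\in E_i$ and $x\in Z$;

$(b)$ if $k\in D$, $\la k(i),y_i',u_i'\ra\in E_i$ for all $i$, and $x'\in Z$, then $\la\kappa,x'\ra\in X$, where $\kappa$ is formed from $k$ and the $y_i',u_i'$;

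$(c)$ if $k\in D$, then $\la k(i),y_i,u\ra\in E_i$ for some $u$;

$(d)$ if $k\in D$ and $u$ is the last entry of a triple in $E_i$, then $\la k(i),y,u\ra\in E_i$ for some $y$.}

{\it Proof}. By (S1) and (S2), choose $\beta_i\in\MM(b_i)\subseteq\MM(z)$ with $k_i<\beta_i$. We repeatedly apply $(*)$ to (S5). The set
$$X_{r+1}=\{\kappa<\beta_{r+1}:\la\kappa,x\ra\in X\}$$
is $\MM(z)$-definable and contains $k_{r+1}$. Let $Z$ be the set of $x'$ such that $\la\kappa,x'\ra\in X$ for all $\kappa\in X_{r+1}$.

Suppose that we have an $\MM(z)$-definable $X_{i+1}$ containing $k_{i+1}$. Write
$$X_{i+1}[y,u]=\{\kappa<\beta_i:\la\kappa,y,u\ra\in X_{i+1}\}.$$
Since $(y_i\vee u_i)\gg_{z\vee v_i}b_i$, there is an $\MM(z)$-definable function $h_i$ with $X_{i+1}[y_i,u_i]=h_i(v_i)$. Put
\begin{align*}
E_i^0&=\{\la v,y,u\ra: v<\beta_i,\ \ y,u<\beta_{i+1},\ \ X_{i+1}[y,u]=h_i(v)\},\\
X_i&=\{\kappa<\beta_i:\kappa\in h_i(\kappa(i))\}.
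\end{align*}
Then $k_i\in X_i$ and $\la v_i,y_i,u_i\ra\in E^0_i$. Also, if $\kappa\in X_i$ and $\la\kappa(i),y,u\ra\in E_i^0$, then $\la\kappa,y,u\ra\in X_{i+1}$. Descending to $i=1$, we get that $X_1$, the $E_i^0$ and $Z$ satisfy $(a)$ and $(b)$.

We shrink these sets to get $(c)$ and $(d)$. Since $u_i\gg_zb_i$, the set $V_i=\{v:\exists y\,\la v,y,u_i\ra\in E_i^0\}$ is $\MM(z)$-definable. Let $E_i$ consist of the triples in $E_i^0$ whose last entry $u$ satisfies $\forall v\in V_i\,\exists y\,\la v,y,u\ra\in E_i^0$. Since $y_i\gg_zb_i$, the set $V_i'=\{v\in V_i:\exists u\,\la v,y_i,u\ra\in E_i\}$ is $\MM(z)$-definable. It contains $v_i$. Let $D$ be the set of rows $k\in X_1$ such that $k(i)\in V_i'$ for all $i$. \qed

\bigskip

For the rest of this subsection, acceptance is over $D$. Call $x'\in Z$ a {\bf twin} of $x$ if $W_{\start}(x',u_1)=w_{\start}$ and $G_i(x',y_i)=g_i$ for all $i$.

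\stm{Lemma 3.2}{If $(c,c')$ is accepted, $\la c',y_2,u\ra\in E_2$ and $x'$ is a twin of $x$, then $W_{\out}(x',u)=W_{\out}(x,u)$.}

{\it Proof}. Each value held by register $i$ in a run from $c$ is $k(i)$ for some $k\in D$. By $(a)$ and $(c)$, we can definably choose, for each such value $e$, an element $\nu_i(e)$ with $\la e,y_i,\nu_i(e)\ra\in E_i$, in such a way that $\nu_1(c)=u_1$ and $\nu_2(c')=u$. We show by induction on the run that at each of its positions $\la s,v\ra$,
$$W_s\big(x',(\nu_i(v(i)))_{i\in J_s}\big)=W_s\big(x,(\nu_i(v(i)))_{i\in J_s}\big).$$
This holds at the first position because $x'$ is a twin. At the last position it is the conclusion.

Consider a move from $\la s,v\ra$ to $\la s',v'\ra$, using the instruction $\la s,I,s'\ra$ and the row $k$. For $i\in J_s\setminus I$, put $u_i'=\nu_i(v(i))$, and use $(d)$ to choose $y_i'$ with $\la k(i),y_i',u_i'\ra\in E_i$. For all other $i$, put $y_i'=y_i$ and $u_i'=\nu_i(k(i))$. Then $u_i'=\nu_i(v(i))$ for $i\in J_s$, and $u_i'=\nu_i(v'(i))$ for $i\in J_{s'}$.

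Let $\kappa$ be the resulting tuple. By $(b)$, both $\la\kappa,x\ra$ and $\la\kappa,x'\ra$ satisfy (\ref{rule}). The two right sides are equal, by the inductive hypothesis and because $y_i'=y_i$ for $i\in I$. So the left sides are equal. \qed

\bigskip

By (S1) and (S2), choose $\alpha\in\MM(a)$ with $k_1<\alpha$, and $\delta\in\MM(d)\setminus M$ with $c<\delta$. Both are in $\MM(z^+)$.

\stm{Lemma 3.3}{There is an $\MM(z^+)$-definable set $C$ containing $c$ such that, for all $c_0,c_1\in C$, some vertex starts both a forward walk of length $\delta$ and a closed walk of odd length less than $2\alpha$ in $(D,c_0,c_1)$.}

{\it Proof}. We use only the diagram $D'=D\cap[0,\alpha)$. For a vertex $p'$ of $D'$, let $T(p')$ be the table that records two numbers for each pair $c_0,c_1<\delta$. The first is the largest $j\le\delta$ such that a forward walk of length $j$ starts at $p'$. The second is $2$ if a closed walk of odd length starts at $p'$. Otherwise the connected component of $p'$ is bipartite, and the second number is the parity of the distance from $p'$ to the least vertex of that component.

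By (S4), $T(p)\in\MM(z^+)$. By (S4) again, the set
$$C=\{c'<\delta:\exists p'\,(\la c',p',q\ra\in D'\mbox{ and }T(p')=T(p))\}$$
is $\MM(z^+)$-definable. It contains $c$. If $c_0,c_1\in C$, then for this pair there is an arrow $p_0\to p_1$ with $T(p_0)=T(p_1)$. A forward walk from $p_1$ gives a longer one from $p_0$, so their common first number is $\delta$. Adjacent vertices of a bipartite component have different parities, so their common second number is $2$. There are at most $\alpha$ vertices, so a shortest odd closed walk from $p_0$ has length less than $2\alpha$. \qed

\stm{Lemma 3.4}{Some pair of elements of $C\cap M$ is not accepted.}

{\it Proof}. Suppose otherwise. Let $C'$ be the set of $c'\in C$ such that all pairs from $C\cap[0,c']$ are accepted. It is $\MM(z^+)$-definable and includes $C\cap M$. If $c\notin C'$, then the least element of $C\setminus C'$ is in $\MM(z^+)$ and is at most $c$. By (S3) it is in $M$, which is impossible. So $c\in C'$, and hence $(c,c')$ is accepted for every $c'\in C'$.

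Let $Y$ be the bounded set $\{u:\exists c'\in C'\,\la c',y_2,u\ra\in E_2\}$, and let $\gamma$ be the function $u\mapsto W_{\out}(x,u)$ on $Y$. Then $\gamma\in\MM(x,y_2,z^+)$. By Lemma~3.2, any twin of $x$ defines the same function. Using the least twin, we get
$$\gamma\in\MM(w_{\start},g_1,\dots,g_r,k_{r+1},z^+).$$
But $u_2\in Y$ and $w_{\out}=\gamma(u_2)$. This contradicts (S8). \qed

\bigskip

Fix $c_0,c_1\in C\cap M$ such that $(c_0,c_1)$ is not accepted. By Lemma~3.3, each $j\le\delta$ has a reading in $(D,c_0,c_1)$, and the least one, $m_j$, is less than $2\alpha$. For $l\in M$, the sequence $\mu_l=\la m_j:j<l\ra$ is defined from $D,c_0,c_1,l$, so it is in $\MM(z)$. It is also in $\rho(a)$. By (S3), $\mu_l\in M$. Therefore $h(\mu_l)<\delta$, and Lemmas~2.4(1) and~3.3 show that $\mu_l$ is not an obstruction.

So for each $l\in M$ there is a good $f$ of length $l$ with $f(j)\le m_j$ for all $j<l$. By overspill, there is such an $f$ of some length greater than all elements of $M$. For $l\in M$, the sequence $f\res l$ is good and is bounded entrywise by $\mu_l$, so it is in $M$. Apply Lemma~1.4(2) to the restriction of $f$ to $M$. The resulting set $U$ is in $\Cod(\NN/\MM)$, and $(\MM,U)\models\varphi$. This proves Theorem~2(1).

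\subsection{From an inductive set to a solution} We prove Theorem~2(2). Let $\MM^*=(\MM,U)\models\varphi$ with $U$ inductive, and let $F$ be as in Lemma~1.4(1). Take an extension $\KK^*$ of $\MM^*$ as in Lemma~1.2, with generators
$$c<\hat c<d<\hat d<a<\hat a<b_1<\hat b_1<\dots<b_{r+1}<\hat b_{r+1}.$$
In $\KK^*$ define
\begin{align*}
n&=R(\hat d,d), & z&=\la b_1,\hat b_1,\dots,b_{r+1},\hat b_{r+1},F\res b_1\ra,\\
m&=n+\max\{F(j):j<n\}, & z^+&=\la d,\hat d,m,a,\hat a,z\ra .
\end{align*}
Since $m\in\MM^*(d,\hat d)$, we have $m<a$. Let $t\in\MM(d,\hat d)$ exceed $\hat d$, $n$ and all sequences of length $d$ with entries less than $n$.

Let $\KK$ be the $\LL$-reduct of $\KK^*$. In an elementary extension of $\KK$, choose
\begin{itemize}
\item $\xi$ that is $(\hat d,d,z^+)$-homogeneous;
\item $\eta$ that is $(t,2dm+d,z^+)$-homogeneous;
\item $u_i$ that is $(\hat b_i,b_1,z)$-homogeneous, for $1\le i\le r$;
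\item $x$ that is $(\hat b_{r+1},(b_{r+1})^{r+1},z)$-homogeneous.
\end{itemize}
Let $\NN=\MM(c,\hat c,z^+,\xi,\eta,u_1,\dots,u_r,x)$. The bounds given by $R$, together with Lemma~1.2(2), show that $\xi<t$, $\eta<a$ and $u_i<b_{i+1}$.

We check that $\MM\prec_{\sf end}\NN$. Let $e\in N$ be less than some element of $M$. Apply Lemma~1.3 successively to $x,u_r,\dots,u_1,\eta,\xi$. Each time, the remaining generators are either included in the parameter $z$ or $z^+$ in use, or are below the relevant bound. (When the parameter is $z$, regard $z^+$ as given by $z$ and its five other entries, which are below $b_1$.) We get $e\in\MM(c,\hat c,z^+)\subseteq K$, and so $e\in M$.

\smallskip

{\sf The assignment}. Let $D=D(F\res b_1)$, which is in $\MM(z)$. By Lemmas~2.2 and~2.4(2), in $\NN$
\begin{equation}\label{reject}
\mbox{no pair of distinct colors is accepted over } D.
\end{equation}
Let $k_1=\la c,p,q\ra$ be the row (\ref{row}) given by $L=\la d,n,m\ra$, $c$, $\xi$ and $\eta$. Then $k_1<a<b_1$, so $k_1\in D$. Let $y_i$ be the entry of $u_i$ in place $v_i=k_1(i)$, and let $k_{i+1}=\la k_i,y_i,u_i\ra$. Then $k_i<b_i$ for all $i$.

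Regard $x$ as indexed, in lexicographic order, by the set $\Pi$ of tuples $\pi=\la\pi_0,\dots,\pi_r\ra$ of numbers less than $b_{r+1}$. For a state $s$, let $\Gamma_s$ be the set of $\pi\in\Pi$ such that
\begin{itemize}
\item for each $i\in J_s$, the number $\pi_i$ occurs in $u_i$, say in place $v(i)$; and
\item the position $\la s,v\ra$ is reachable from $\pi_0$ over $D$.
\end{itemize}
The places $v(i)$ are unique because $u_i$ is increasing. Put
$$g_i=x\res\{\pi\in\Pi:\pi_i\ne y_i\},\qquad w_s=x\res(\Pi\setminus\Gamma_s).$$
Assign to each variable of $\Lambda_\varphi$ the model generated over $\MM$ by the element of the same name. Conditions (S1), (S2) and (S6) are immediate.

\smallskip

{\sf Conditions (S3)--(S5)}. We prove a stronger statement, which will be used in Section~4.
\begin{itemize}
\item[$(\dagger)$] For each condition $\sigma\gg_\tau b$ in (S3)--(S5), every element of $\sigma\vee\tau$ that is less than $\hat b$ belongs to $\tau$.
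\end{itemize}
This suffices because $\rho(b)<\hat b$.

For (S3), the model $\MM(z^+)$ is included in the submodel of $\KK^*$ generated by the generators from $d$ onward. An element of it below $\hat c$ is also in $\MM^*(c,\hat c)$, so it is in $M$ by Lemma~1.2. The argument for $z$ and $\hat a$ is the same. For (S4), apply Lemma~1.3 first to $\eta$ or its window, and then to $\xi$ or its entry $\xi_c$. For (S5), apply Lemma~1.3 to the entry $y_i$ of $u_i$, to $u_i$, to $u_i$ with the parameter $v_i$, and to $x$.

\smallskip

{\sf Condition (S7)}. Let $\la s,I,s'\ra$ be an instruction. Suppose that $\pi\in\Gamma_s$ and that $\pi_i=y_i$ for all $i\in I$. For each $i\in J_s\cup I$, the number $\pi_i$ occurs in $u_i$ in some place $v(i)$, and $v(i)=k_1(i)$ for $i\in I$. Thus the row $k_1$ allows a move from $\la s,v\res J_s\ra$ to $\la s',v\res J_{s'}\ra$, and so $\pi\in\Gamma_{s'}$.

Consequently each entry of $x$ retained by $w_{s'}$ is retained by $w_s$ or by some $g_i$ with $i\in I$. Since $\Gamma_{s'}\in\MM(k_{r+1},z)$, we get (S7).

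\smallskip

{\sf Condition (S8)}. For a sequence $x'$ indexed by $\Pi$ and a tuple $\kappa$ of the same shape as $k_{r+1}$, let $S(x',\kappa)$ be the tuple $\la w_{\start},g_1,\dots,g_r\ra$ computed from $x',\kappa$ in place of $x,k_{r+1}$.

If (S8) fails, then $w_{\out}\in\MM(u_2,\gamma)$ for a single element $\gamma$ of the displayed meet. So there are $\MM(z^+)$-definable functions $f_1,f_2,f_3$ such that
\begin{align}
f_1(x',y_2)&=f_2(S(x',\kappa),\kappa),\label{one}\\
x'\res(\Pi\setminus\Gamma_{\out})&=f_3(f_1(x',y_2),u_2)\label{two}
\end{align}
when $x'=x$ and $\kappa=k_{r+1}$. Apart from $z$, all the parameters needed to state these equations are below $\hat b_{r+1}$. By the homogeneity of $x$, there is $H\in\MM(z)$, with more than $|\Pi|$ elements, such that both equations hold for $\kappa=k_{r+1}$ and all increasing $x':\Pi\to H$.

Consider tuples $\kappa<b_{r+1}$ formed from a row $k$ and elements $y_i',u_i'$. Call $\kappa$ {\em suitable} if each $u_i'$ is an increasing sequence having $y_i'$ in place $k(i)$, if $y_2'=y_2$, and if (\ref{one}) holds for $\kappa$ and all increasing $x':\Pi\to H$. Suitability is $\MM(y_2,z^+)$-definable, and $k_{r+1}$ is suitable. Let $c_0$ be the least color of the row of a suitable tuple. Then $c_0\in\MM(y_2,z^+)$ and $c_0\le c$. By Lemma~1.3, $c_0\in\MM(z^+)$, and so $c_0\in M$ by (S3). In particular, $c_0\ne c$.

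Take a suitable $\kappa$ with color $c_0$, and let $\pi=\la c_0,y_1',\dots,y_r'\ra$. Since $|H|>|\Pi|$, there are increasing $x',x'':\Pi\to H$ that differ at $\pi$ and nowhere else. The number $y_1'$ is in place $c_0$ of $u_1'$, and the initial position is reachable. So every component of $S(\cdot,\kappa)$ omits the index $\pi$, and $S(x',\kappa)=S(x'',\kappa)$.

By (\ref{one}), $f_1(x',y_2)=f_1(x'',y_2)$. By (\ref{two}), it follows that $\pi\in\Gamma_{\out}$. But $\pi_2=y_2$ is in place $c$ of $u_2$. Hence $(c_0,c)$ is accepted over $D$, contradicting (\ref{reject}). This proves (S8) and completes the proof of Theorem~2. \qed

\section{Proving Theorem 3}

We compare ranks by means of diamonds. Let $\Delta(k,b)$ be the following first-order property of elements $k,b$ of a join-semilattice: there are $e_1,e_2,e_3$, each below the join of the other two, such that $k\le e_1\vee e_2$ and every common lower bound of two of them is below $b$.

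\stm{Lemma 4.1}{If $\Lt_0(\NN/\MM)\models\Delta(k,b)$, then $k\le\rho(b)$.}

{\it Proof}. Since each $e_i$ is below the join of the other two, at least two of them have the rank of $e_1\vee e_2\vee e_3$. By Lemma~1.1 so does their intersection, which is included in $b$. \qed

\bigskip

The converse holds in a suitable extension.

\stm{Lemma 4.2}{If $\MM\prec_{\sf end}\NN$ and $\NN$ is countable, then there is a countable $\NN'\succ\NN$ such that $\MM\prec_{\sf end}\NN'$ and $\Lt_0(\NN'/\MM)\models\Delta(k,b)$ whenever $k\le\rho(b)$.}

{\it Proof}. By forming a chain of length $\omega$, it is enough to handle one pair, with generators $k,b\in N$. If $k\in\MM(b)$, take $e_1=e_2=e_3=\MM(b)$. Otherwise $k\ne0$ and $b\notin M$. Changing the generator $b$, we may assume that $k<b$.

Work in $\NN$. Let $P$ be the least prime greater than $b$. Let $V=({\mathbb F}_P)^{2b}$, with its standard nondegenerate alternating form $[u,v]$. Let $S=\{\la u,v\ra\in V^2:[u,v]=k\}$, so that $|S|=(|V|-1)|V|/P$. We use the standard mixing inequality: for $B,B'\subseteq V$,
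\begin{equation}\label{mix}
|S\cap(B\times B')|\le|B||B'|/P+\sqrt{|B||B'||V|}.
\end{equation}
To prove it in \pa, choose $u\in V$ uniformly. For $v\ne0$, the events $[u,v]=k$ have probability $1/P$, and any two are independent or disjoint. So the number of $v\in B'$ with $[u,v]=k$ has mean at most $|B'|/P$ and variance at most $|B'|$. Sum over $u\in B$ and apply the Cauchy--Schwarz inequality.

Call a definable $A\subseteq S$ {\em large} if $|A|\ge|V|^2/(jP)$ for some positive $j\in M$. Then $S$ is large. If a large set is definably partitioned into $j$ parts, where $j\in M$, then some part is large.

\smallskip

{\sf Claim}: If $f,g$ are $\MM(b)$-definable functions on $V$, and $f(u)=g(v)$ for all $\la u,v\ra$ in a large set $A$, then on some large subset of $A$ the value $f(u)$ is constant and belongs to $\MM(b)$.

Let $j$ witness that $A$ is large. Call a value $e$ {\em heavy} if $|f^{-1}(e)|>|V|/(4j)$. Sum (\ref{mix}), with $B=f^{-1}(e)$ and $B'=g^{-1}(e)$, over the values that are not heavy. By Cauchy--Schwarz, these account for at most
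$$|V|^2/(4jP)+|V|^{3/2}\le|V|^2/(2jP)$$
elements of $A$, since $|V|^{1/2}=P^b>4jP$. So the rest of $A$ is large. There are fewer than $4j$ heavy values, so one of them is taken on a large subset. It is the $i$-th heavy value for some $i<4j$. As $i\in M$, this value is in $\MM(b)$. The claim is proved.

\smallskip

The maps $\la u,v\ra\mapsto\la u,u+v\ra$ and $\la u,v\ra\mapsto\la u+v,v\ra$ permute $S$. So the claim applies to any two of $u,v,u+v$.

By countability, there is a decreasing $\omega$-sequence of large sets with the following two properties. First, each $\NN$-definable function from $S$ into some $[0,j)$, with $j\in M$, is constant on one of them. Second, for any two of $u,v,u+v$ and any $\MM(b)$-definable $f,g$ applied to them, on one of the sets the two values either always differ or always equal one fixed element of $\MM(b)$.

By the first property, these sets determine a complete type over $\NN$, and if $\la u,v\ra$ realizes it, then $\MM\prec_{\sf end}\NN(u,v)$. By the second, any two of $\MM(b,u)$, $\MM(b,v)$ and $\MM(b,u+v)$ intersect in $\MM(b)$. Since $k=[u,v]$, these three models witness $\Delta(k,b)$, and they continue to do so in further elementary extensions. \qed

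\bigskip

We now define $\lambda_\varphi$. It asserts that there are elements satisfying the conditions of $\Lambda_\varphi$, rewritten as follows. Conditions (S1), (S6) and (S7) are unchanged. Condition (S8) becomes the equivalent statement that no common lower bound $e$ of the two sides of its meet has $w_{\out}\le u_2\vee e$. Each condition $\sigma\le\rho(b)$ in (S2) becomes $\Delta(\sigma,b)$. Each condition $\sigma\gg_\tau b$ becomes:
\begin{quote}
there is $t\neq0$ such that $\Delta(b,t)$, the only common lower bound of $b$ and $t$ is $0$, and every $e\le\sigma\vee\tau$ satisfies $e\le\tau$ or $\Delta(t,e)$.
\end{quote}

Suppose that $\MM\prec_{\sf end}\NN$ and $\Lt_0(\NN/\MM)\models\lambda_\varphi$. Lemma~4.1 gives (S2). For $t$ as above, it gives $\rho(b)\le\rho(t)$. If these ranks were equal, Lemma~1.1 would give $\rho(t)=\rho(0)=0$, which is false. So $\rho(b)<\rho(t)$. Thus no $e\le\rho(b)$ satisfies $\Delta(t,e)$, and $\sigma\gg_\tau b$ follows. So $\Lambda_\varphi$ is solvable, and Theorem~3(1) follows from Theorem~2(1).

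For Theorem~3(2), let $\NN$ be the model built in \S3.3. It is countable, so it has an extension $\NN'$ as in Lemma~4.2. The same elements witness $\lambda_\varphi$ in $\Lt_0(\NN'/\MM)$. Only the last kind of condition needs comment, and for it we take $t=\MM(\hat b)$. By Lemma~1.2, $\MM(b)\cap\MM(\hat b)=\MM$. By $(\dagger)$, if $e\le\sigma\vee\tau$ and $e\not\le\tau$, then a generator of $e$ is at least $\hat b$, so that $t\le\rho(e)$. Lemma~4.2 gives $\Delta(t,e)$, and also $\Delta(b,t)$. This completes the proof of Theorem~3. \qed

\section{Proving the Corollaries}

{\it Proof of Corollary 4}. Let $\varphi$ be an $\LL$-sentence true in $\MM$ and false in $\MM'$. By Theorem~3, $\lambda_\varphi$ holds in $\Lt_0(\NN/\MM)$ for some countable $\NN\succ_{\sf end}\MM$, and it fails in $\Lt_0(\NN'/\MM')$ for all $\NN'\succ_{\sf end}\MM'$. Lattice isomorphisms preserve compactness. \qed

\bigskip

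{\it Proof of Corollary 5}. The models of \ta\ are, up to isomorphism, the elementary end extensions of $\mathbb N$, and every subset of $\mathbb N$ is inductive. So Theorems~2 and~3 reduce the $\Pi^1_1$-complete set
$$\{\varphi:(\mathbb N,U)\models\neg\varphi\mbox{ for all }U\subseteq\omega\}$$
to the two sets, by $\varphi\mapsto\Lambda_\varphi$ and $\varphi\mapsto\neg\lambda_\varphi$.

For the upper bound, ``$x$ is definable from $y$'' is a recursive disjunction of $\LL$-formulas. Hence the solvability of a system in $\NN/\mathbb N$, and the truth of a sentence in $\Lt_0(\NN)$, are uniformly expressed by recursive $L_{\omega_1\omega}$-sentences about $\NN$. By the L\"owenheim--Skolem Theorem only countable $\NN$ need be considered. So both sets are $\Pi^1_1$. \qed

\bigskip

{\it Proof of Corollary 6}. We use resplendency: a countable recursively saturated $\MM$ can be expanded to a model of any recursive $\LL(U)$-theory consistent with $\Th(\MM)$ \cite[Chap.~15]{kaye}.

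(1) Let $\varphi$ say that $U$ is a full satisfaction class, and let $\lambda=\lambda_\varphi$. Together with $\LL(U)$-induction, $\varphi$ is consistent with \ta. So if $\MM$ is recursively saturated, then Theorem~3(2) applies. The converse follows from Theorem~3(1) and Lachlan's theorem \cite{lachlan} that a nonstandard model with a full satisfaction class is recursively saturated.

(2) The set of $\varphi$ consistent with \ta\ and $\LL(U)$-induction is hyperarithmetical. It includes the set of $\varphi$ true in some expansion of $\mathbb N$, which is not hyperarithmetical. Take $\varphi$ in the difference. By resplendency and Theorem~3(2), $\Lt_0(\NN/\MM)\models\lambda_\varphi$ for some $\NN\succ_{\sf end}\MM$. By Theorem~3(1) for $\mathbb N$, $\lambda_\varphi$ fails in $\Lt_0(\NN')$ for every $\NN'\models\ta$. \qed

\end{document}
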